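\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sW}{\mathscr W}
\newcommand{\sY}{\mathscr Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mmu}[1]{\boldsymbol\mu_{#1}}

\begin{document}

\title[The $K_0$-ring of $\sH_g$ via a Koszul complex]{The integral $K_0$-ring of the stack of smooth hyperelliptic curves via a Koszul complex}
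\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zeng's presentation of the integral $K_0$-ring of the stack $\sH_g$ of smooth hyperelliptic curves, and of the fact that it is free of rank $8g+2$ for even $g$ and $8g+4$ for odd $g$. The Koszul complex on the partial derivatives of a binary form gives a sequence of relations obeying a three-term recurrence. One member of the sequence factors, and a monomial basis can then be read off. The proof works over every field in which $2g(g+1)(2g+1)\neq0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth hyperelliptic curve of genus $g\ge2$ is given by a square-free binary form, so invariants of the moduli stack $\sH_g$ can be computed equivariantly. For the integral Chow ring this was done by Edidin--Fulghesu, Fulghesu--Viviani and Di~Lorenzo \cite{EF09,FV11,DL21}. The Grothendieck ring $K_0(\sH_g)$ was determined by Edidin and Hu for $g=2$ \cite[Theorem~1.1]{EH24}, and by Zeng for all $g$ \cite[Theorem~1.1]{Zen26}. The purpose of this paper is to give a simpler proof of Zeng's theorem.

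Let $U$ be the variety of square-free forms of degree $2g+2$ in $x_0,x_1$, with $\GL_2$ acting by $A\cdot f=f(A^{-1}x)$. By Arsie--Vistoli \cite[Example~3.5 and Corollary~4.2]{AV04}, in characteristic different from $2$ the family $y^2=f(x_0,x_1)$ induces an isomorphism
\begin{equation}\label{eq:quotient}
\sH_g\cong\bigl[U/(\GL_2/\mmu{g+1})\bigr].
\end{equation}

The generators of $K_0(\sH_g)$ depend on the parity of $g$. For even $g$, the representation $[A]\mapsto\det(A)^{g/2}A$ of $\GL_2/\mmu{g+1}$ induces a rank-two bundle $\cV$, and we put $\nu=[\cV]$ and $\lambda=[\det\cV]$. For odd $g$, we put $\sigma=[\cE]$ and $\lambda=[\cL]$, where
\[
\cE=\pi_*\,\omega_\pi^{-1}(\sW),\qquad
\cL=\pi_*\,\omega_\pi^{\otimes(g+1)/2}\bigl(\tfrac{1-g}{2}\sW\bigr)
\]
are formed from the universal curve $\pi\colon\sC\to\sH_g$ and its Weierstrass divisor $\sW$. The relations involve the polynomials
\begin{equation}\label{eq:PQ}
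P_k(X,Y)=\sum_{j=0}^{\lfloor k/2\rfloor}(-1)^j\binom{k-j}{j}Y^jX^{k-2j},\qquad
Q_k(Z)=\sum_{j=0}^k(-1)^j\binom{2k-j}{j}(Z+1)^{k-j}.
\end{equation}
In the next two statements, $P_k$ stands for $P_k(\nu,\lambda)$ and $Q_k$ for $Q_k(\sigma)$.

\begin{theorem}[Zeng, in characteristic zero]\label{thm:main}
Let $g\ge2$, and suppose that $2g(g+1)(2g+1)\ne0$ in the base field. If $g$ is even, then
\[
K_0(\sH_g)\cong
\frac{\bZ[\nu,\lambda^{\pm1}]}
{\bigl(1+\nu\lambda^{1-g}P_{2g-1}-\lambda^{2-2g}P_{4g},\ \
\nu+\nu\lambda^{2-g}P_{2g-2}-\lambda^{3-2g}P_{4g-1}\bigr)},
\]
and this is a free abelian group of rank $8g+2$. If $g$ is odd, then
\[
K_0(\sH_g)\cong
\frac{\bZ[\sigma,\lambda^{\pm1}]}
{\bigl(1+\lambda^2(Q_g+Q_{g-1})-\lambda^4Q_{2g},\ \
(\sigma+1)(1+\lambda^2Q_{g-1})-\lambda^4(Q_{2g}+Q_{2g-1})\bigr)},
\]
and this is a free abelian group of rank $8g+4$.
\end{theorem}

The proof also yields relations of about half the degree, and an explicit basis. Consider the following set of $16g+4$ pairs:
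\[
M=\bigl(\{0,\dots,2g-1\}\times\{0,\dots,7\}\bigr)\cup\bigl(\{2g\}\times\{0,\dots,3\}\bigr).
\]

\begin{theorem}\label{thm:second}
The ideals of relations in Theorem~\ref{thm:main} are equal to
\begin{align*}
&\bigl((1-\lambda^2)P_{2g},\ \ P_{2g+1}-\lambda^{g+1}\nu-\lambda^3P_{2g-1}\bigr)&&(g\text{ even}),\\
&\bigl((1-\lambda^4)Q_g,\ \ Q_{g+1}-\lambda^2(\sigma+1)-\lambda^4Q_{g-1}\bigr)&&(g\text{ odd}).
\end{align*}
A $\bZ$-basis of $K_0(\sH_g)$ is given by the classes $\nu^i\lambda^j$ with $(i,i+2j)\in M$ for even $g$, and by the classes $(\sigma+1)^i\lambda^j$ with $(2i,j)\in M$ for odd $g$, where $i,j\in\bZ$.
\end{theorem}

Some hypothesis on the characteristic is needed: Zeng shows that the presentation fails for $g=2$ in characteristic $3$ \cite[Section~4.3]{Zen26}.

\subsection{Proof outline}
We replace $\GL_2/\mmu{g+1}$ by its double cover $\SL_2\times\bG_m$, whose representation ring is $R=\bZ[\xi,\chi^{\pm1}]$. This gives a $\mmu2$-gerbe $\sY_g$ over $\sH_g$, and $K_0(\sY_g)$ is a quotient of $R$. The proof rests on a single sequence $(\rho_d)_{d\in\bZ}$ in $R$ with $\rho_{d+1}+\rho_{d-1}=\xi\rho_d$. Any two consecutive terms generate the same ideal $I$, and we use three such pairs.
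\begin{itemize}
\item For large $d$, the class $\rho_d$ is the Euler characteristic of a short exact sequence. Hence $I$ vanishes in $K_0(\sY_g)$.
\item The term $\rho_{2g}$ factors and $\rho_{2g+1}$ is monic in $\xi$. It follows that $16g+4$ monomials span $R/I$.
\item The terms $\rho_0,\rho_1$ give the relations of Theorem~\ref{thm:main}.
\end{itemize}
Stabilizers of binomial forms provide $16g+4$ homomorphisms $K_0(\sY_g)\to\bC$, so the spanning monomials are independent in $K_0(\sY_g)$. This proves the presentation and freeness at once. The rank of $K_0(\sH_g)$ is the number of these monomials on which $\mmu2$ acts trivially.

Two ideas are taken from Zeng's proof: passing to a gerbe over $\sH_g$, and restricting to the stabilizers of the same binomial forms \cite[Sections~2.2 and~3.2]{Zen26}. Zeng works with the $\mmu{g+1}$-gerbe $[U/\GL_2]$, and computes the relations as pushforwards from the projectivized discriminant by torus localization. He then proves that the candidate ring is free by extending scalars to the maximal torus and filtering an auxiliary ring by four lattice quotients, determines its spectrum to prove reducedness, and finds the ranks of the isotypic summands by a further argument \cite[Sections~3 and~4]{Zen26}. Here Proposition~\ref{prop:relations} replaces the pushforward computation, and the spanning set of Lemma~\ref{lem:span} removes the need for separate proofs of freeness, reducedness and the ranks. No result of \cite{Zen26} is used.

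The exact sequence we use is the classical one behind the formulas of Sylvester and Cayley for the discriminant; see \cite{GKZ94}. Its counterpart for Chow rings is the top Chern class of a bundle of principal parts, as used for example in \cite{CL22}. The device of proving freeness by matching a generating set against the rank appears in Edidin and Hu's computation for stable curves of genus two \cite{EH24}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} sets up the gerbe $\sY_g$, and Section~\ref{sec:gerbe} computes its $K_0$-ring. Section~\ref{sec:Hg} deduces Theorems~\ref{thm:main} and~\ref{thm:second}.

\medskip\noindent\textbf{Conventions.}
Throughout, $g\ge2$ and $2g(g+1)(2g+1)\neq0$ in the base field. We write $K_0([U/G])$ for the Grothendieck ring of $G$-equivariant vector bundles on $U$. As $U$ is smooth and affine, this is also the Grothendieck ring of perfect complexes on $[U/G]$ \cite{Tho87}.

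\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant $K$-theory}
We need one general fact. It combines Thomason's localization sequence, homotopy invariance and resolution theorem.

\begin{theorem}[{\cite[Theorems~2.7, 4.1 and~5.7]{Tho87}}]\label{thm:thomason}
If $X$ is an invariant open subset of a finite-dimensional representation of an affine algebraic group $G$ over a field, then the natural map from the representation ring $R(G)$ to $K_0([X/G])$ is surjective.
\end{theorem}

Let $\Gamma=\SL_2\times\bG_m$, with maximal torus $T=\{(\operatorname{diag}(t,t^{-1}),u)\}$. Let $V$ be the standard representation of $\SL_2$ and $L$ the weight-one character of $\bG_m$. Restriction identifies $R(\Gamma)$ with the invariants of $t\mapsto t^{-1}$ in $R(T)=\bZ[t^{\pm1},u^{\pm1}]$ (see \cite{Ser68} for positive characteristic). Thus
\[
R:=R(\Gamma)=\bZ[\xi,\chi^{\pm1}],\qquad \xi=[V]=t+t^{-1},\qquad\chi=[L]=u.
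\]

\subsection{The gerbe $\sY_g$ and its isotypic decomposition}
Let $\Gamma$ act on $U$ by
\[
(A,u)\cdot f=u^{-2}f(A^{-1}x),
\]
and put $\sY_g=[U/\Gamma]$. The map $(A,c)\mapsto cA$ identifies $\GL_2$ with $(\SL_2\times\bG_m)/\langle(-1,-1)\rangle$. Dividing by $\mmu{g+1}$ amounts to passing from $c$ to $u=c^{g+1}$. Therefore
\[
\GL_2/\mmu{g+1}\cong\Gamma/\langle\varepsilon\rangle,\qquad\varepsilon=\bigl(-1,(-1)^{g+1}\bigr),
\]
and the actions on $U$ agree because $c^{-(2g+2)}=u^{-2}$.

The central involution $\varepsilon$ acts trivially on $U$, so every $\Gamma$-equivariant bundle on $U$, and every exact sequence of such bundles, is the direct sum of its $(+1)$- and $(-1)$-eigenparts. By \eqref{eq:quotient}, the bundles on which $\varepsilon=1$ are exactly the bundles on $\sH_g$. Hence
\begin{equation}\label{eq:isotypic}
K_0(\sY_g)=K_0(\sY_g)^+\oplus K_0(\sY_g)^-,\qquad K_0(\sY_g)^+=K_0(\sH_g).
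\end{equation}
Likewise $R=R^+\oplus R^-$, where $\xi^i\chi^j$ has sign $(-1)^{i+(g+1)j}$, and $R\to K_0(\sY_g)$ preserves signs.

\subsection{The polynomials $p_k$}
For every integer $k$, let $p_k=(t^{k+1}-t^{-k-1})/(t-t^{-1})$. Then
\begin{equation}\label{eq:recurrence}
p_{-1}=0,\qquad p_0=1,\qquad p_{-k-2}=-p_k,\qquad p_{k+1}+p_{k-1}=\xi p_k.
\end{equation}
So $p_k\in\bZ[\xi]$ has sign $(-1)^k$, and it is monic of degree $k$ for $k\geq0$. In that range, $p_k$ is the class of the space $S_k$ of binary forms of degree $k$, on which we let $\bG_m$ act trivially. By Pascal's rule, $P_k(\xi,1)$ obeys the same recurrence, with the same values at $k=0,1$, so $P_k(\xi,1)=p_k$. The definitions \eqref{eq:PQ} now give
\begin{equation}\label{eq:dictionary}
P_k(\xi\chi,\chi^2)=\chi^kp_k,\qquad Q_k(\xi^2-1)=p_{2k}\qquad(k\ge0).
\end{equation}

\section{The $K_0$-ring of the $\mmu2$-gerbe $\sY_g$}\label{sec:gerbe}

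\subsection{The relations $\rho_d$}
For $d\in\bZ$, define
\[
\rho_d=p_d-\chi^2\xi\,p_{d-2g-1}+\chi^4p_{d-4g-2}\in R.
\]
By \eqref{eq:recurrence} we have $\rho_{d+1}+\rho_{d-1}=\xi\rho_d$, so the ideal
\[
I=(\rho_d,\rho_{d+1})
\]
does not depend on $d$. Using $p_{-1}=0$ and $p_{-k-2}=-p_k$, we find
\begin{align}
\rho_0&=1+\chi^2\xi\,p_{2g-1}-\chi^4p_{4g},&
\rho_1&=\xi+\chi^2\xi\,p_{2g-2}-\chi^4p_{4g-1},\label{eq:first}\\
\rho_{2g}&=(1-\chi^4)\,p_{2g},&
\rho_{2g+1}&=p_{2g+1}-\chi^2\xi-\chi^4p_{2g-1}.\label{eq:middle}
\end{align}

\begin{proposition}\label{prop:relations}
The natural map $R\to K_0(\sY_g)$ induces a surjection $R/I\to K_0(\sY_g)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:thomason}, it suffices to show that $\rho_d$ maps to zero for all $d\ge4g+2$. Regard representations of $\Gamma$ as equivariant bundles on $U$. The directional derivative $(f,v)\mapsto(f,\partial_vf)$ is an equivariant bundle map $L^2\otimes V\to S_{2g+1}$, since the twist by $L^2$ cancels the factor $u^{-2}$ in the action on $f$. The degree-$d$ part of its Koszul complex is
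\begin{equation}\label{eq:koszul}
0\longrightarrow L^4\otimes S_{d-4g-2}\longrightarrow L^2\otimes V\otimes S_{d-2g-1}\longrightarrow S_d\longrightarrow0,
\end{equation}
as $\wedge^2V$ is trivial. At a geometric point $f$ with partial derivatives $f_0,f_1$, the maps are $h\mapsto(-hf_1,hf_0)$ and $(h_0,h_1)\mapsto h_0f_0+h_1f_1$.

By Euler's identity $(2g+2)f=x_0f_0+x_1f_1$, a common zero of $f_0$ and $f_1$ in $\bP^1$ would be a repeated root of $f$. So $f_0$ and $f_1$ are coprime, and the fiber of \eqref{eq:koszul} at $f$ is exact on the left and in the middle. It is exact on the right because $(d-4g-1)-2(d-2g)+(d+1)=0$. Thus \eqref{eq:koszul} is exact, and the alternating sum $\rho_d$ of its terms vanishes in $K_0(\sY_g)$.
\end{proof}

\subsection{The kernel of $R\to K_0(\sY_g)$}
We bound $R/I$ from above and $K_0(\sY_g)$ from below.

\begin{lemma}\label{lem:span}
The $16g+4$ monomials $\xi^i\chi^j$ with $(i,j)\in M$ span $R/I$ over $\bZ$.
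\end{lemma}

\begin{proof}
The factorization in \eqref{eq:middle} gives an exact sequence
\[
R/(p_{2g},\rho_{2g+1})\xrightarrow{\ 1-\chi^4\ }R/I\longrightarrow R/(1-\chi^4,\rho_{2g+1})\longrightarrow0.
\]
Since $\rho_{2g+1}$ is monic of degree $2g+1$ in $\xi$, the right-hand term is spanned by the $\xi^i\chi^j$ with $0\le i\le2g$ and $0\le j\le3$.

By \eqref{eq:recurrence}, $(p_k,p_{k+1})=(p_{-1},p_0)=(1)$ for every $k$. So over $\bZ[\xi]/(p_{2g})$, the element $\rho_{2g+1}$ is a quartic in $\chi$ whose leading coefficient $-p_{2g-1}$ and constant term $p_{2g+1}$ are units. The left-hand term is therefore spanned by the $\xi^i\chi^j$ with $0\le i<2g$ and $0\le j\le3$. Their images $\xi^i\chi^j-\xi^i\chi^{j+4}$ involve only monomials indexed by $M$.
\end{proof}

\begin{lemma}\label{lem:characters}
There are at least $16g+4$ distinct ring homomorphisms $K_0(\sY_g)\to\bC$.
\end{lemma}

\begin{proof}
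For $a,b\in\{g,g+1\}$, the form $x_0^{g+1-a}x_1^{g+1-b}(x_0^{a+b}+x_1^{a+b})$ is square-free, because $a+b\ne0$ in the base field. The torus $T$ scales $x_0^ix_1^j$ by $u^{-2}t^{j-i}$, so this form is fixed by the diagonalizable subgroup $D\subset T$ with equations
\begin{equation}\label{eq:stabilizer}
u^2=t^{2a}=t^{-2b}.
\end{equation}
Taking the fiber at this form gives a ring homomorphism
\[
K_0(\sY_g)\longrightarrow R(D)=\bZ[t^{\pm1},u^{\pm1}]/(u^2-t^{2a},\,u^2-t^{-2b}).
\]
Each solution $(t,u)\in(\bC^\times)^2$ of \eqref{eq:stabilizer} thus gives a homomorphism $K_0(\sY_g)\to\bC$ with $(\xi,\chi)\mapsto(t+t^{-1},u)$.

The system \eqref{eq:stabilizer} has $4(a+b)$ solutions. Four of them have $t^2=1$, and these give the four values $(\pm2,\pm1)$. A solution with $t^2\ne1$ determines $a$ and $b$, since $t^{2g}\neq t^{2g+2}$. So the four systems together have $\sum_{a,b}4(a+b-1)=32g$ distinct solutions with $t^2\ne1$. As $t\mapsto t+t^{-1}$ is at most two-to-one, they give at least $16g$ values of $(t+t^{-1},u)$, none with first entry $\pm2$.
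\end{proof}

\begin{theorem}\label{thm:gerbe}
The map $R/I\to K_0(\sY_g)$ is an isomorphism, and the monomials $\xi^i\chi^j$ with $(i,j)\in M$ form a $\bZ$-basis.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:span} and Proposition~\ref{prop:relations}, the monomials give surjections of abelian groups
\[
\bZ^{16g+4}\twoheadrightarrow R/I\twoheadrightarrow K_0(\sY_g).
\]
Distinct ring homomorphisms to $\bC$ are linearly independent (Dedekind's lemma), so $K_0(\sY_g)$ has rank at least $16g+4$ by Lemma~\ref{lem:characters}. The kernel of the composite is then a subgroup of $\bZ^{16g+4}$ of rank zero, hence is zero. Both maps are therefore bijective.
\end{proof}

\section{The $K_0$-ring of $\sH_g$}\label{sec:Hg}

The element $\rho_d$ has sign $(-1)^d$. So Theorem~\ref{thm:gerbe} and \eqref{eq:isotypic} give
\begin{equation}\label{eq:plus}
K_0(\sH_g)\cong R^+/I^+,\qquad I^+=\rho_dR^++\rho_{d+1}R^-\quad\text{for any even }d,
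\end{equation}
with basis the monomials $\xi^i\chi^j$ such that $(i,j)\in M$ and $i+(g+1)j$ is even. To prove Theorems~\ref{thm:main} and~\ref{thm:second}, it remains to change variables.

\subsection{Even genus}
The representation defining $\cV$ sends $[cA]$, for $A\in\SL_2$, to $c^{g+1}A=uA$. Hence $\nu=\xi\chi$ and $\lambda=\chi^2$. The sign of $\xi^i\chi^j$ is $(-1)^{i+j}$, so $R^+=\bZ[\nu,\lambda^{\pm1}]$ and $R^-=\chi R^+$. By \eqref{eq:plus}, \eqref{eq:first} and \eqref{eq:dictionary}, the ideal $I^+$ is generated by
\begin{align*}
\rho_0&=1+\nu\lambda^{1-g}P_{2g-1}(\nu,\lambda)-\lambda^{2-2g}P_{4g}(\nu,\lambda),\\
\chi\rho_1&=\nu+\nu\lambda^{2-g}P_{2g-2}(\nu,\lambda)-\lambda^{3-2g}P_{4g-1}(\nu,\lambda).
\end{align*}
It is also generated by $\chi^{2g}\rho_{2g}$ and $\chi^{2g+1}\rho_{2g+1}$, which by \eqref{eq:middle} are the relations of Theorem~\ref{thm:second}. The basis consists of the monomials $\xi^i\chi^j=\nu^i\lambda^{(j-i)/2}$ with $(i,j)\in M$ and $i+j$ even. These pairs make up half of $M$, so the rank is $8g+2$.\qed

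\subsection{Odd genus}
By the Hurwitz formula, $\omega_\pi^{-1}(\sW)$ on the family $y^2=f$ is the pullback of the tangent bundle of $\bP^1$. Since $y$ has degree $g+1>2$, all its sections come from $\bP^1$. Thus $\cE$ is induced by $S_2$, and $\sigma=p_2=\xi^2-1$. By \cite[Theorem~4.1]{GV08}, the character $\det^{(g+1)/2}$ of $\GL_2/\mmu{g+1}$ induces the line bundle $\pi_*\,\omega_\pi^{-(g+1)/2}(\frac{g-1}2\sW)=\cL^\vee$, so $[\cL^\vee]=\chi$. Dualization is a ring automorphism of $K_0(\sH_g)$ which fixes $\sigma$ and exchanges $[\cL]$ with $[\cL^\vee]$. It therefore suffices to prove both theorems with $\lambda=\chi$.

The sign of $\xi^i\chi^j$ is $(-1)^i$, so $R^+=\bZ[\sigma,\lambda^{\pm1}]$ and $R^-=\xi R^+$. By \eqref{eq:recurrence} and \eqref{eq:dictionary}, $p_{2k}=Q_k(\sigma)$ and $\xi p_{2k-1}=Q_k(\sigma)+Q_{k-1}(\sigma)$ for $k\ge1$. Hence \eqref{eq:plus} and \eqref{eq:first} show that $I^+$ is generated by
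\begin{align*}
\rho_0&=1+\lambda^2\bigl(Q_g(\sigma)+Q_{g-1}(\sigma)\bigr)-\lambda^4Q_{2g}(\sigma),\\
\xi\rho_1&=(\sigma+1)\bigl(1+\lambda^2Q_{g-1}(\sigma)\bigr)-\lambda^4\bigl(Q_{2g}(\sigma)+Q_{2g-1}(\sigma)\bigr).
\end{align*}
It is also generated by $\rho_{2g}$ and $\xi\rho_{2g+1}-\rho_{2g}=p_{2g+2}-\chi^2\xi^2-\chi^4p_{2g-2}$, which are the relations of Theorem~\ref{thm:second}. The basis consists of the monomials $\xi^i\chi^j=(\sigma+1)^{i/2}\lambda^j$ with $(i,j)\in M$ and $i$ even. There are $8g$ of them with $i<2g$ and four with $i=2g$, so the rank is $8g+4$.\qed

\end{document}
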